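\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dkr}{\mathrm{d_{KR}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title[Continuity of the IDS in the disorder]{A short proof of the continuity of the integrated density of states in the disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shamis showed that, for random Schr\"odinger operators on $\Z^d$, the density of states measure is a $1$-Lipschitz function of the single-site distribution in the Kantorovich--Rubinstein metric, and the integrated density of states is a log-H\"older function of it. We prove both estimates from the min-max principle and the maximum principle for polynomials, without the Ky Fan inequalities or the Craig--Simon theorem. The log-H\"older constant was originally stated to be numerical. We show that it has to grow logarithmically with the size of the potential, and our proof attains this growth. We also treat operators on $\R^d$.
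\end{abstract}

\maketitle

\section{Introduction}

Hislop and Marx \cite{hm} and Shamis \cite{sh} estimated how much the integrated density of states (IDS) of a random Schr\"odinger operator can change when the law of the potential is perturbed. This note gives a simpler proof of the main theorem of \cite{sh}.

On $\ell^2(\Z^d)$ consider
\begin{equation}\label{op}
H=-\Delta+V,\qquad (H\psi)(x)=(2d+V(x))\psi(x)-\sum_{y\sim x}\psi(y),
\end{equation}
where the $V(x)$ are independent with law $\mu$. Write $H_\Lambda$ for the submatrix indexed by $\Lambda=\{1,\dots,L\}^d$, and $n(M,E)$ for the number of eigenvalues of $M$ in $(-\infty,E]$. The IDS is the almost sure limit of $L^{-d}n(H_\Lambda,E)$, so that
\begin{equation}\label{def-N}
N(E)=\lim_{L\to\infty}L^{-d}\,\E\, n(H_\Lambda,E).
\end{equation}
It is the distribution function of a probability measure $\rho$. A tilde marks the same objects for a second law $\tilde\mu$. Throughout, $\eps$ is the Kantorovich--Rubinstein distance
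\[
\eps=\dkr(\mu,\tilde\mu)=\sup\left\{\left|\int f\,d\mu-\int f\,d\tilde\mu\right| : f \text{ bounded and $1$-Lipschitz}\right\}.
\]
(By truncation, allowing unbounded integrable $f$ gives the same value.) We assume $0<\eps<\infty$, the other cases being trivial.

For compactly supported laws, Hislop and Marx \cite{hm} used polynomial approximation to show that $\rho$ is H\"older and $N$ is log-H\"older in $\mu$. Theorem~1 of \cite{sh} sharpens this to
\begin{equation}\label{shamis}
\dkr(\rho,\tilde\rho)\le\eps,\qquad \sup_E|N(E)-\tilde N(E)|\le\frac{C}{\log_+(1/\eps)}.
\end{equation}
The first inequality is obtained there from the Ky Fan inequalities. Another proof of Lipschitz continuity, through a finite-range reduction, is given in \cite{hm3}, where the result is also credited to Kachkovskiy. The second inequality is deduced from the first by smoothing a step function, applying the Craig--Simon theorem \cite{cs} on the log-H\"older continuity of $N$ in the energy, and optimizing the smoothing scale. The Craig--Simon theorem in turn rests on the Thouless formula for strips, or on the analysis of approximate eigenfunctions by Bourgain and Klein \cite[Section~2]{bk}.

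One correction to \eqref{shamis} is needed. In the arXiv text of \cite{sh}, the constant of Craig and Simon is quoted as universal, and $C$ is accordingly called numerical. In that form the second inequality is false (Remark~\ref{example}). The Craig--Simon bound requires a logarithmic moment of $\mu$ and is local in the energy; if $\supp\mu\subset[-A,A]$, it is uniform in the energy, with a constant depending on $A$ and $d$. The theorem below covers both situations, with explicit constants.

Our proof of the second inequality uses neither the first one nor any regularity of $N$ in the energy. As $V$ moves linearly to $\tilde V$, each eigenvalue that crosses $E$ produces a zero of a determinant, and a polynomial of moderate growth cannot have many zeros.

\begin{theorem}\label{th:disc}
For any probability measures $\mu,\tilde\mu$ on $\R$, the operators \eqref{op} satisfy
\begin{equation}\label{dos}
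\dkr(\rho,\tilde\rho)\le\eps,
\end{equation}
and, for every $E\in\R$,
\begin{equation}\label{ids}
|N(E)-\tilde N(E)|\le\frac{1+\int\log\bigl(2d+|v+2d-E|\bigr)\,d\mu(v)}{\log_+(1/\eps)}.
\end{equation}
If $\supp\mu\subset[-A,A]$, then, with no assumption on $\tilde\mu$,
\begin{equation}\label{ids-sup}
\sup_E|N(E)-\tilde N(E)|\le\frac{1+\log(2A+4d)}{\log_+(1/\eps)}.
\end{equation}
\end{theorem}

\begin{rmk}
The ingredients have well-known antecedents. The comparison that gives \eqref{dos} is the familiar monotonicity proof of the trace-norm case of Lidskii's inequality; see \cite{lm} and the proof of Fannes' inequality in \cite{nc}. The lower bound on the determinant is Herman's subharmonicity trick \cite{he}, applied to a twisted boundary condition. It plays the role that the nonnegativity of Lyapunov exponents plays in \cite{cs}. Molinari \cite{mo} combined such boundary conditions with Jensen's formula, and Goldstein and Schlag \cite{gs} used Jensen's formula to count zeros of determinants in the phase and in the energy. The step we have not seen elsewhere is to obtain \eqref{ids} directly, by counting zeros in the interpolation parameter.
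\end{rmk}

\begin{rmk}\label{example}
Here is why $C$ in \eqref{shamis} must depend on $\mu$. (The example is not used in the proofs.) Let $d=1$, $A>5$, $a=\mu(\{-A\})$, $b=\mu(\{0\})$, and fix an integer $r\ge1$. Define $q\in(0,1/A)$ by $q^{-1}-q=A$, and put $E_*=2-q-q^{-1}$.

Call $x$ isolated if $V(x)=-A$ and $V(y)=0$ for $0<|y-x|\le2r+2$. This has probability $ab^{4r+4}$. For such $x$ let $\psi_x(y)=q^{|y-x|}\mathbf 1_{|y-x|\le r}$. Then $(H-E_*)\psi_x$ equals $q^{r+1}$ at $x\pm r$, equals $-q^r$ at $x\pm(r+1)$, and vanishes elsewhere. The intervals of radius $r+1$ about isolated sites are disjoint, so $\|(H-E_*)\psi\|\le2q^r\|\psi\|$ on the span of the $\psi_x$. Hence $H_\Lambda$ has at least as many eigenvalues in $[E_*-2q^r,E_*+2q^r]$ as there are such intervals inside $\Lambda$, and
\[
N(E_*+2q^r)-N(E_*-3q^r)\ge ab^{4r+4}.
\]
Let $\tilde\mu$ be the translate of $\mu$ by $5q^r$. Then $\eps=5q^r$ and $\tilde N(E)=N(E-\eps)$, so \eqref{shamis} forces
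\[
C\ge r\,ab^{4r+4}\log(A/5).
\]

Taking $a=1-b=1/(8r+8)$ gives $C\ge\frac1{32}\log(A/5)$. Thus no numerical constant exists, and the order $\log A$ in \eqref{ids-sup} is optimal. Since $r$ is arbitrary, the bound on the support cannot be replaced by a bound on a moment. Taking instead $r=1$ and $\mu=\frac12\delta_0+\sum_{k\ge1}2^{-k-1}\delta_{-\exp(4^k)}$ gives a single law for which no finite $C$ works. We make no claim about the optimal dependence on $d$.
\end{rmk}

The comparison behind \eqref{dos} also applies to the continual model considered in \cite{hm2,sh}. On $L^2(\R^d)$ let
\begin{equation}\label{op-cont}
H=-\Delta+V,\qquad V(x)=\sum_{j\in\Z^d}v_j\,u(x-j),
\end{equation}
where $0\le u\in C_c(\R^d)$ and the $v_j$ are independent with law $\mu$ on $[0,\infty)$. Now $H_\Lambda$ is the Dirichlet restriction to $\Lambda=[-L/2,L/2]^d$. The IDS is again the almost sure limit of $L^{-d}n(H_\Lambda,E)$, for all but countably many $E$. We recover Theorem~2 of \cite{sh}, with an explicit constant in its first estimate.

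\begin{theorem}\label{th:cont}
Let $H,\tilde H$ be as in \eqref{op-cont} and let $\alpha>\frac d2-1$. If $f$ is $1$-Lipschitz and $g(E)=f((1+E)^{-\alpha})$ is $\rho$-integrable, then $g$ is $\tilde\rho$-integrable and
\begin{equation}\label{dos-cont}
\left|\int g\,d\rho-\int g\,d\tilde\rho\right|\le K\eps,\qquad K=\frac{|\alpha|\,\Gamma(\alpha+1-\frac d2)}{(4\pi)^{d/2}\,\Gamma(\alpha+1)}\,\|u\|_{L^1}.
\end{equation}
If $d\le3$ and $\supp\mu\subset[0,A]$, then for every $E_0\in\R$
\begin{equation}\label{ids-cont}
\sup_{E\le E_0}|N(E)-\tilde N(E)|\le\frac{C(d,u,A,E_0)}{\log_+^{\kappa_d}(1/\eps)},\qquad(\kappa_1,\kappa_2,\kappa_3)=(1,\tfrac14,\tfrac18).
\end{equation}
\end{theorem}

\begin{rmk}
For \eqref{dos-cont}, the Feynman--Kac formula replaces the Schatten class estimates, the Birman--Solomyak formula and the infinite-dimensional Ky Fan inequality used in \cite{sh}. The passage to \eqref{ids-cont} relies on \cite{bk}, as it does in \cite{sh}, and we claim no simplification of that step.
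\end{rmk}

\section{Preliminaries}

\subsection{Discrete case}
We need three textbook facts.

\smallskip
\emph{Coupling.} For probability measures $\mu,\tilde\mu$ with distribution functions $F,\tilde F$ and quantile functions $F^{-1},\tilde F^{-1}$,
\begin{equation}\label{area}
\dkr(\mu,\tilde\mu)=\int_\R|F-\tilde F|=\int_0^1|F^{-1}-\tilde F^{-1}|.
\end{equation}
The first equality is integration by parts, and both integrals are the area between the graphs of $F$ and $\tilde F$. We therefore take $V(x)=F^{-1}(\omega_x)$ and $\tilde V(x)=\tilde F^{-1}(\omega_x)$, with $\omega_x$ independent and uniform in $(0,1)$. Then
\begin{equation}\label{coupling}
\E|V(x)-\tilde V(x)|=\eps.
\end{equation}

\smallskip
\emph{Min-max principle.} Each ordered eigenvalue $\lambda_j(M)$ of a Hermitian matrix is a nondecreasing and Lipschitz function of $M$, and
\begin{equation}\label{rank}
|n(M,E)-n(M',E)|\le\rank(M-M').
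\end{equation}

\smallskip
\emph{Jensen's bound.} If a polynomial $p$ has zeros $t_1,\dots,t_k$ in the closed unit disc, counted with multiplicity, then
\begin{equation}\label{jensen}
R^k|p(0)|\le\max_{|t|=R}|p(t)|\qquad(R>1).
\end{equation}
This is the maximum principle for the polynomial $p(t)\prod_{i}\frac{R^2-\bar t_it}{R(t-t_i)}$, which has the same modulus as $p$ on $|t|=R$.

\subsection{Continual case}
For a continuous potential $V\ge0$ and $t>0$, the Feynman--Kac formula (see \cite{si}) gives
\begin{equation}\label{fk}
\tr e^{-tH_\Lambda}=(4\pi t)^{-d/2}\int_\Lambda\E_\beta\Bigl[\mathbf 1_{\{x+\beta([0,t])\subset\Lambda\}}\,e^{-\int_0^tV(x+\beta(s))\,ds}\Bigr]dx,
\end{equation}
where $\beta$ is the Brownian bridge from $0$ to $0$ in time $t$ associated with $\Delta$. The next result is used only for \eqref{ids-cont}.

\begin{theorem*}[{Bourgain--Klein \cite[Theorem 1.1]{bk}}]
Let $H$ be as in \eqref{op-cont}, with $d\le3$ and $\supp\mu\subset[0,A]$. For $E\le E_0$ and $0<\delta\le\frac12$,
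\begin{equation}\label{bk}
N(E+\delta)-N(E)\le\frac{C(d,u,A,E_0)}{\log^{\kappa_d}(1/\delta)}.
\end{equation}
\end{theorem*}

\section{Proof of Theorem~\ref{th:disc} and Theorem~\ref{th:cont}}

\subsection{Proof of Theorem~\ref{th:disc}}
Let $H^-_\Lambda$ and $H^+_\Lambda$ have the potentials $\min(V,\tilde V)$ and $\max(V,\tilde V)$. Both $H_\Lambda$ and $\tilde H_\Lambda$ lie between them, so
\begin{equation}\label{sandwich}
|n(H_\Lambda,E)-n(\tilde H_\Lambda,E)|\le n(H^-_\Lambda,E)-n(H^+_\Lambda,E).
\end{equation}
The integral of the right-hand side over $E\in\R$ is
\[
\sum_j\bigl(\lambda_j(H_\Lambda^+)-\lambda_j(H_\Lambda^-)\bigr)=\tr(H^+_\Lambda-H^-_\Lambda)=\sum_{x\in\Lambda}|V(x)-\tilde V(x)|,
\]
which has expectation $L^d\eps$. Fatou's lemma gives $\int|N-\tilde N|\le\eps$, and by \eqref{area} this is \eqref{dos}.

\medskip
For \eqref{ids} we may assume $\eps<1$. Fix $E$, $L\ge3$ and a realization of the potentials, and let $B=\tilde H_\Lambda-H_\Lambda$, a diagonal matrix.

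\smallskip
\emph{Step 1: choose a boundary condition with a large determinant.} Let $e_1=(1,0,\dots,0)$. Let $D$ be the matrix $H_\Lambda-E$ with its entries at $(x,x\pm e_1)$ replaced by zero. Let $U$ be the permutation matrix with ones at $(x,x+e_1)$, the first coordinate being read modulo $L$. The polynomial $\det(zD-z^2U-U^*)$ has modulus $1$ at $z=0$. By the maximum principle there is $z$ with $|z|=1$ for which the Hermitian matrix
\[
M=D-zU-\bar zU^*\qquad\text{satisfies}\qquad|\det M|\ge1.
\]
Conjugation by the diagonal unitary matrix $G=\operatorname{diag}(z^{x_1})$ multiplies the $(x,y)$ entry by $z^{y_1-x_1}$. So $G^*(H_\Lambda-E)G$ agrees with $M$, and $G^*(\tilde H_\Lambda-E)G$ with $M+B$, outside the $2L^{d-1}$ rows with $x_1\in\{1,L\}$. By \eqref{rank},
\begin{equation}\label{k}
|n(H_\Lambda,E)-n(\tilde H_\Lambda,E)|\le k+4L^{d-1},\qquad k=|n(M,0)-n(M+B,0)|.
\end{equation}

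\smallskip
\emph{Step 2: count zeros.} Consider the polynomial $p(t)=\det(M+tB)$. For real $t$ it is the product of the Lipschitz functions $\lambda_j(M+tB)$. Of these, $k$ are nonpositive at one end of $[0,1]$ and positive at the other, and so vanish somewhere in $[0,1]$. If $m$ of them vanish at the same point $t_0$, then $p(t)=O(|t-t_0|^m)$. Thus $p$ has at least $k$ zeros in $[0,1]$, with multiplicity. Now $|p(0)|\ge1$, and a determinant is bounded by the product of the $\ell^1$ norms of the rows. Hence \eqref{jensen} with $R=1/\eps$ gives
\begin{equation}\label{key}
k\log\frac1\eps\le\sum_{x\in\Lambda}\log\Bigl(2d+|V(x)+2d-E|+\frac{|V(x)-\tilde V(x)|}{\eps}\Bigr).
\end{equation}

Since $\log(a+b)\le\log a+b$ for $a\ge1$ and $b\ge0$, \eqref{coupling} shows that each summand has expectation at most the numerator in \eqref{ids}. Insert \eqref{key} into \eqref{k}; the resulting inequality does not involve $z$. Taking expectations, dividing by $L^d$ and letting $L\to\infty$ proves \eqref{ids}.

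\medskip
Finally, let $\supp\mu\subset[-A,A]$. For $E\in[-A,A+4d]$ the numerator in \eqref{ids} is at most $1+\log(2A+4d)$. As $0<(-\Delta)_\Lambda\le4d$, we have $N(-A)=0$ and $N(A+4d)=1$. By the monotonicity of $\tilde N$, the value of $|N-\tilde N|$ outside this interval is at most its value at the nearer endpoint. This proves \eqref{ids-sup}. \qed

\begin{rmk}
Taking $\tilde V=V+\eps$ in \eqref{ids} returns the log-H\"older continuity of $N$ in the energy. For these operators the Craig--Simon theorem is thus a consequence of the argument.
\end{rmk}

\begin{rmk}
For unbounded potentials there is still a uniform estimate: for all $\mu,\tilde\mu$ and $A>0$,
\[
\sup_E|N(E)-\tilde N(E)|\le\frac{1+\log(2A+4d)}{\log_+(1/\eps)}+2\mu(\R\setminus[-A,A]).
\]
Indeed, reset both $V(x)$ and $\tilde V(x)$ to zero wherever $|V(x)|>A$. By \eqref{rank} each IDS changes by at most $\mu(\R\setminus[-A,A])$. The new laws are at distance at most $\eps$, and \eqref{ids-sup} applies to them.
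\end{rmk}

\subsection{Proof of Theorem~\ref{th:cont}}
Couple $v_j$ and $\tilde v_j$ as in \eqref{coupling}. For integer $L$ we then have $\E\int_\Lambda|V-\tilde V|\le L^d\|u\|_{L^1}\eps$. The inequality \eqref{sandwich} remains valid, so for $t>0$
\[
\begin{split}
\int_0^\infty e^{-tE}\,|n(H_\Lambda,E)-n(\tilde H_\Lambda,E)|\,dE&\le\frac1t\tr\bigl(e^{-tH_\Lambda^-}-e^{-tH_\Lambda^+}\bigr)\\
&\le(4\pi t)^{-d/2}\int_\Lambda|V-\tilde V|.
\end{split}
\]
For the last step, apply $e^{-a}-e^{-b}\le b-a$ ($0\le a\le b$) in \eqref{fk}, and integrate first over those $x$ for which $x+\beta(s)\in\Lambda$. By Fatou's lemma,
\begin{equation}\label{laplace}
\int_0^\infty e^{-tE}\,|N(E)-\tilde N(E)|\,dE\le(4\pi t)^{-d/2}\|u\|_{L^1}\,\eps.
\end{equation}
Multiplying by $|\alpha|t^\alpha e^{-t}/\Gamma(\alpha+1)$ and integrating over $t>0$, we get
\[
\int_0^\infty w\,|N-\tilde N|\,dE\le K\eps,\qquad w(E)=|\alpha|(1+E)^{-\alpha-1}.
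\]
Integration by parts now gives $|\int h\,d\rho-\int h\,d\tilde\rho|\le K\eps$ for every Lipschitz function $h$ on $[0,\infty)$ with bounded support and $|h'|\le w$.

The function $g$ satisfies $|g'|\le w$, and it remains to cut it off. The measure $\rho$ is locally finite, and has infinite mass by Dirichlet bracketing. As $g\in L^1(\rho)$, there are $T_m\to\infty$ with $g(T_m)\to0$. Put
\[
h_m=\mathbf 1_{[0,T_m]}\,\sgn(g)\,\bigl(|g|-|g(T_m)|\bigr)_+.
\]
Both $h_m$ and $|h_m|$ are admissible choices of $h$. Moreover $|h_m|\le|g|$ and $h_m\to g$ pointwise. Fatou's lemma applied to $|h_m|$ shows that $g\in L^1(\tilde\rho)$, and dominated convergence yields \eqref{dos-cont}.

To prove \eqref{ids-cont}, let $E\le E_0$ and $0<\delta\le\frac12$. Since $N$ and $\tilde N$ are nondecreasing,
\[
|N(E)-\tilde N(E)|\le N(E+\delta)-N(E-\delta)+\frac1\delta\int_{E-\delta}^{E+\delta}|N-\tilde N|.
\]
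By \eqref{laplace} with $t=1$, the integral is at most $e^{E_0+1}\|u\|_{L^1}\eps$. If $\eps\le\frac14$, take $\delta=\sqrt\eps$ and use \eqref{bk}. If $\eps>\frac14$, it suffices to note that $N(E)$ and $\tilde N(E)$ are bounded by the IDS of $-\Delta$ at $E_0$. \qed

\end{document}
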